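\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{typearea}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\KG}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pcat}{\mathcal{P}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Bsf}{\mathsf{B}}
\newcommand{\Tsf}{\mathsf{T}}
\newcommand{\Ide}{\mathsf{I}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}

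\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title[Katsura-Exel-Pardo groupoids of higher rank]{Homology and $K$-theory of Katsura-Exel-Pardo groupoids of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the homology of the Katsura-Exel-Pardo groupoids of every rank $k$, and we determine exactly which primes must be inverted for all of them to satisfy Matui's (HK) conjecture: those with $2p-2\leq k$. For groupoids of $k$-graphs the answer is $2p-1\leq k$. In particular, the conjecture fails for a minimal effective Katsura-Exel-Pardo groupoid of rank two, and for the groupoid of a $3$-graph. It holds in every rank for one-vertex $k$-graphs and for products of odometers.
\end{abstract}

\maketitle

\section*{Introduction}

Katsura \cite{Kat} attached a $C^*$-algebra to a pair of integer matrices $\Asf$ and $\Bsf$, and Exel and Pardo \cite{EP} described it by an ample groupoid $\G_{\Asf,\Bsf}$, built from a self-similar action of $\ZZ$ on the graph of $\Asf$. Matui's (HK) conjecture \cite{Mat16} predicts that the $K$-groups of a minimal effective ample groupoid are the sums of its even and of its odd homology groups. For pseudo free pairs, Ortega \cite{Ort} proved that the homology groups of $\G_{\Asf,\Bsf}$ are
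$$H_0\cong\coker(\Ide-\Asf)\,,\qquad H_1\cong\ker(\Ide-\Asf)\oplus\coker(\Ide-\Bsf)\,,\qquad H_2\cong\ker(\Ide-\Bsf)\,,$$
and zero in higher degrees, and deduced that $\G_{\Asf,\Bsf}$ satisfies the conjecture. Nyland and Ortega \cite{NO} removed pseudo freeness. Miller and Steinberg \cite{MS} then found long exact sequences for all self-similar groupoid actions on directed graphs.

These are results in rank one. Li and Yang \cite{LY} extended the construction of Exel and Pardo to the $k$-graphs of Kumjian and Pask \cite{KP}. We call the groupoid of a vertex-fixing self-similar action of $\ZZ$ on a row-finite $k$-graph without sources a \emph{Katsura-Exel-Pardo groupoid of rank $k$}. It comes with two $k$-tuples of commuting matrices, $\Asf=(\Asf_1,\ldots,\Asf_k)$ and $\Bsf=(\Bsf_1,\ldots,\Bsf_k)$. The groupoid of the $k$-graph itself is an instance with $\Bsf=0$. In that case Farsi, Kumjian, Pask and Sims \cite{FKPS} identified the homology with the second page of Evans' spectral sequence \cite{Eva}. They proved the conjecture for $k\leq2$ and left the general case $k\geq3$ open.

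For general groupoids the conjecture is false, by examples of Scarparo \cite{Sca} and Deeley \cite{Dee}. Proietti and Yamashita \cite{PY1,PY2} proved that it holds rationally when the isotropy is torsion-free and a suitable form of the Baum-Connes conjecture is satisfied. So one would like to know, in each rank, which denominators are needed. We say that \emph{(HK) holds over} a subring $R\subseteq\QQ$ if the predicted isomorphisms exist after tensoring with $R$, and we write $H_n(\Asf)$ for the Koszul homology of $\Ide-\Asf_1,\ldots,\Ide-\Asf_k$. Our Main Theorem is the following.

\begin{theorem*}
Let $k\geq1$, and let $R$ be a subring of $\QQ$.
\begin{enumerate}
\item Every Katsura-Exel-Pardo groupoid $\G$ of rank $k$, pseudo free or not, has
$$H_n(\G)\cong H_n(\Asf)\oplus H_{n-1}(\Bsf)\qquad\text{for all }n\geq0\,.$$
\item (HK) holds over $R$ for all Katsura-Exel-Pardo groupoids of rank $k$ if and only if $1/p\in R$ for every prime $p$ with $2p-2\leq k$.
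\item (HK) holds over $R$ for the groupoids of all row-finite $k$-graphs without sources if and only if $1/p\in R$ for every prime $p$ with $2p-1\leq k$.
\end{enumerate}
When the condition in (2) or (3) fails, there is a counterexample that is Hausdorff, minimal and effective, and whose unit space is a Cantor space.
\end{theorem*}

For $k=1$ and $R=\ZZ$ this is the computation of \cite{Ort,NO}. The theorem shows that the integral conjecture extends to no higher rank, and that for $k$-graphs the range $k\leq2$ of \cite{FKPS} is optimal. The smallest counterexample is an action on a $2$-graph with one vertex and six edges. It has $H_0\cong H_2\cong\ZZ/2$, no homology above degree two, and $K_0\cong\ZZ/4$.

Two families satisfy the integral conjecture in every rank. The first is that of one-vertex $k$-graphs. We show that their $K$-theory does not depend on the factorisation rules, as conjectured by Barlak, Omland and Stammeier \cite[Conjecture 5.11]{BOS}; see also \cite{FGS}. The second is that of products of odometers, where we obtain the $K$-groups conjectured by H.~Li \cite[Conjecture 4.2]{HLi} for finite $k$. For odometers of pairwise coprime sizes this is \cite[Conjecture 6.5]{BOS}, which was proved by Bruce, Kubota and Takeishi \cite{BKT}. That case, including its homology and the particular one-vertex graphs that underlie it, is due to them.

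As in \cite{Ort}, we work through the skew product by the degree cocycle. To reach $K$-theory we use the spectrum of bisections introduced by X.~Li \cite{XLi}, which has been computed for graphs and self-similar groups by Corti\~nas and Li \cite{CL}. Our use of unit spectra in the one-vertex case is in the spirit of Dadarlat and Pennig \cite{DP}.

Section 1 fixes the notation and contains three general lemmas. In Section 2 we compute the homology, construct a spectrum that carries both the homology and the $K$-theory, and prove the positive half of the Main Theorem. Section 3 gives the counterexamples, which need only elementary $K$-theory and a counting argument. The one-vertex results are in Section 4.

\section{Basics on homology and $K$-theory.}

Our groupoids are second countable and ample. The unit space is Hausdorff, but the groupoid need not be. Let $C_j(\G)$ be the group spanned by the characteristic functions of compact open Hausdorff subsets of the space $\G^{(j)}$ of composable $j$-tuples. With the alternating sum of the face maps, $C_\bullet(\G)$ is a complex, whose homology is $H_*(\G)$ \cite{Mat12,NO}.

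\begin{definition}
Let $R$ be a subring of $\QQ$. We say that \emph{(HK) holds over $R$} for $\G$ if
$$K_i(C^*_r(\G))\otimes R\cong\bigoplus_{n\geq0}H_{2n+i}(\G)\otimes R\qquad\text{for }i=0,1\,.$$
\end{definition}

Let $\ep_1,\ldots,\ep_k$ be the standard basis of $\ZZ^k$. Suppose that $\NN^k$ acts by endomorphisms $\theta^a$ on an object $L$. We write $L[\theta^{-1}]$ for the inductive limit of copies $L_n$ of $L$, $n\in\ZZ^k$, along the maps $\theta^a:L_n\to L_{n+a}$. The group $\ZZ^k$ acts on it by translating the index.

Let $\Tsf=(\Tsf_1,\ldots,\Tsf_k)$ be commuting endomorphisms of a free abelian group $L$. We write $\ZZ_\Tsf$ for the $\ZZ^k$-module $L[\Tsf^{-1}]$, and $H_*(\Tsf)$ for the homology of the Koszul complex $\bigwedge^\bullet\ZZ^k\otimes L$ of $\Ide-\Tsf_1,\ldots,\Ide-\Tsf_k$. Each $\Ide-\Tsf_i$ annihilates $H_*(\Tsf)$. Moreover $H_n(\Tsf)=0$ for $n>k$, and $H_k(\Tsf)$ is free, being a subgroup of $L$.

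\begin{lemma}\label{split}
Let $C'\to C$ be a morphism in the derived category of $\ZZ^k$-modules that is an isomorphism on $H_0$. Suppose that $H_0(C)\cong\ZZ_\Asf$, $H_1(C)\cong\ZZ_\Bsf$, and that $C$ has no other homology, while $C'$ has homology only in degree $0$. Then the hyperhomology of $C$ is
$$H_n(\ZZ^k;C)\cong H_n(\Asf)\oplus H_{n-1}(\Bsf)\,.$$
\end{lemma}
\begin{proof}
The map $C'\oplus\tau_{\geq1}C\to C$ is a quasi-isomorphism, so $C\cong\ZZ_\Asf\oplus\ZZ_\Bsf[1]$. It remains to see that $H_n(\ZZ^k;\ZZ_\Tsf)\cong H_n(\Tsf)$. The module $\ZZ_\Tsf$ is the localisation of $L$ at the $\Tsf_i$, and $\ep_i$ acts as $\Tsf_i^{-1}$. Hence its group homology is its Koszul homology. Localisation is exact, and each $\Tsf_i$ already acts as the identity on $H_n(\Tsf)$.
\end{proof}

We write $\Sph$ for the sphere spectrum, $KU$ for periodic complex $K$-theory, and $\Sph_R$, $KU_R$ for their localisations at $R\subseteq\QQ$. A \emph{$\ZZ^k$-spectrum} $Y$ is a functor from $B\ZZ^k=\TT^k$ to spectra, and $Y_{h}$ is its homotopy colimit. We use the following standard results.

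\begin{enumerate}
\item[(S1)] Group completion is a functor $\KK$ from permutative groupoids to connective spectra, which preserves equivalences and filtered colimits. It sends the free symmetric monoidal groupoid on a discrete groupoid $\F$ to $\Sigma^\infty_+B\F$ \cite{Seg}.
\item[(S2)] There is a functor $K$ from $C^*$-algebras to $KU$-module spectra with $\pi_iK(D)=K_i(D)$ \cite{Joa,LN}. Let $\Proj(D)$ be the permutative groupoid of projections and partial isometries in matrices over $D$. There is a natural map $\KK(\Proj(D))\to K(D)$ that sends a projection to its class in $K_0(D)$, and a unitary of a corner to its class in $K_1(D)$. It comes from the comparison of algebraic with topological $K$-theory \cite{Ros}, applied to the unitisation of $D$.
\item[(S3)] If $\ZZ^k$ acts on a separable $C^*$-algebra $D$, then the map $K(D)\to K(D\rtimes\ZZ^k)$ factors through an equivalence $K(D)_h\simeq K(D\rtimes\ZZ^k)$. This is the Baum-Connes isomorphism with coefficients for $\ZZ^k$, in its homotopical form \cite{DL,Kra}.
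\item[(S4)] For $j>0$ the group $\pi_j\Sph$ is finite, and it has no $p$-torsion if $j<2p-3$ \cite{Ser}. The spectrum $KU_{(p)}$ is a wedge of suspensions of a spectrum whose homotopy lies in degrees divisible by $2p-2$ \cite{Ada}.
\item[(S5)] A commutative ring spectrum $E$ has a spectrum $bgl_1E$, natural in $E$, with $\pi_0=0$, $\pi_1=(\pi_0E)^\times$ and $\pi_j=\pi_{j-1}E$ for $j\geq2$. The group $(bgl_1E)^0(\TT^k)$ classifies the actions of $\ZZ^k$ on free $E$-modules of rank one, compatibly with extension of scalars \cite{ABGHR}.
\end{enumerate}

For a connective spectrum $X$, the \emph{Atiyah-Hirzebruch spectral sequence} has $E^2_{n,q}=H_n(X)$ for $q$ even and $E^2_{n,q}=0$ for $q$ odd, and converges to $KU_*(X)$.

\begin{lemma}\label{small}
Let $m\geq2$, and let $X$ be a connective spectrum such that $H_m(X)$ is free and $H_n(X)=0$ for $n>m$. Suppose that $1/p\in R$ for every prime $p$ with $2p-1\leq m$. Then $KU_i(X)\otimes R\cong\bigoplus_nH_{2n+i}(X)\otimes R$.
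\end{lemma}
\begin{proof}
Tensor the spectral sequence with $R$. If $1/p\notin R$, then by (S4) the differentials $d_r$ vanish at $p$ for $r<2p-1$. The remaining ones vanish because $m<2p-1$. So the spectral sequence degenerates, and we must split the resulting filtration.

Let $J$ be the fibre of $\Sph_R\to HR$. By (S4) we have $\pi_jJ=0$ for $j<m-1$. Hence $\pi_j(J\wedge X)=0$ for $j<m-1$, and $\pi_{m-1}(J\wedge X)=\pi_{m-1}\Sph_R\otimes\pi_0X$. Therefore the Hurewicz map $\pi_nX\otimes R\to H_n(X)\otimes R$ is bijective for $n<m-1$. For $n=m-1$ it is surjective, with kernel $\pi_{m-1}\Sph_R\cdot\pi_0X$. This kernel vanishes in $KU_{m-1}(X)\otimes R$, since $\pi_{m-1}\Sph$ is finite and $\pi_*KU$ is torsion-free.

Thus for $n<m$ the unit $\Sph\to KU$ induces a homomorphism $H_n(X)\otimes R\to KU_n(X)\otimes R$. By naturality of the spectral sequence, it takes values in the $n$th step of the filtration and splits the projection of this step onto $H_n(X)\otimes R$. The last step splits because $H_m(X)\otimes R$ is a free $R$-module.
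\end{proof}

\begin{lemma}\label{line}
Let $Y$ and $Y'$ be connective $\ZZ^k$-spectra with homology concentrated in degree $0$. Suppose that $H_0(Y)=H_0(Y')$ is a subring $R$ of $\QQ$, with the same action of $\ZZ^k$. Then there is an equivalence of $\ZZ^k$-spectra $KU\wedge Y\simeq KU\wedge Y'$ that is the identity on $\pi_0=R$.
\end{lemma}
\begin{proof}
Both spectra are equivalent to $\Sph_R$, and $\Sph_R$-modules form a full subcategory of spectra. So by (S5) the two actions define classes in $(bgl_1\Sph_R)^0(\TT^k)$. The spectrum $\Sigma^\infty_+\TT^k$ is a wedge of spheres $S^{|I|}$, with $I\subseteq\{1,\ldots,k\}$. Hence $E^0(\TT^k)\cong\bigoplus_I\pi_{|I|}E$, naturally in the spectrum $E$.

The components of our two classes with $|I|=1$ record the action on $H_0$, so they agree. The components with $|I|\geq2$ are torsion, so they vanish in the torsion-free groups $\pi_{|I|}bgl_1KU_R$. Thus the two actions on $KU_R$ are equivalent. Multiplying the equivalence by a unit of $R$ makes it the identity on $\pi_0$.
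\end{proof}

\section{The Katsura groupoid of rank $k$.}

Let $\Lambda$ be a $k$-graph, that is, a countable category with a degree functor $d:\Lambda\to\NN^k$ that has the unique factorisation property \cite{KP}. The product $\lambda\mu$ is defined when $s(\lambda)=r(\mu)$, and $v\Lambda^aw$ is the set of paths of degree $a$ with range $v$ and source $w$. We always assume that $0<|v\Lambda^a|<\infty$ for all $v\in\Lambda^0$ and $a\in\NN^k$. The cylinders $Z(\mu)$ form a basis of compact open sets of the infinite path space $\Lambda^\infty$.

\begin{definition}[cf. \cite{EP,LY}]
A \emph{self-similar action} of $\ZZ$ on $\Lambda$ is an action $\kappa$ on the set $\Lambda$ that preserves $d$, $r$ and $s$, together with a map $\varphi:\ZZ\times\Lambda\to\ZZ$, such that
\begin{align*}
\varphi(m+m',\lambda)&=\varphi(m,\kappa_{m'}(\lambda))+\varphi(m',\lambda)\,,&\varphi(m,v)&=m\,,\\
\kappa_m(\lambda\mu)&=\kappa_m(\lambda)\kappa_{\varphi(m,\lambda)}(\mu)\,,&\varphi(m,\lambda\mu)&=\varphi(\varphi(m,\lambda),\mu)\,.
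\end{align*}
Its matrices are
$$\Asf_i(v,w)=|v\Lambda^{\ep_i}w|\qquad\text{and}\qquad\Bsf_i(v,w)=\sum_{e\in v\Lambda^{\ep_i}w}\varphi(1,e)\,.$$
\end{definition}

These matrices act on the free abelian group $\ZZ\Lambda^0$ by $\delta_v\mapsto\sum_w\Asf_i(v,w)\delta_w$, and likewise for $\Bsf_i$.

Let $\F$ be the discrete groupoid of triples $(\lambda,m,\mu)$ with $s(\lambda)=s(\mu)$ and $m\in\ZZ$, where $(\lambda,m,\mu)(\mu,m',\nu)=(\lambda,m+m',\nu)$. The \emph{refinement} of $(\lambda,m,\mu)$ along $\nu\in s(\mu)\Lambda$ is
$$(\lambda\kappa_m(\nu),\varphi(m,\nu),\mu\nu)\,.$$
Consider the quadruples $(\lambda,m,\mu;x)$ with $x\in Z(\mu)$. We identify two of them, with the same $x$, when they have a common refinement $(\lambda',m',\mu')$ with $x\in Z(\mu')$. The classes form the \emph{Katsura-Exel-Pardo groupoid} $\G$. The arrow $[\lambda,m,\mu;\mu y]$ has source $\mu y$ and range $\lambda\kappa_m(y)$, and the product is induced by that of $\F$. The compact open bisections
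$$Z(\lambda,m,\mu)=\{[\lambda,m,\mu;x]:x\in Z(\mu)\}$$
form a basis. Each of them is the disjoint union of its refinements along the paths of any fixed degree. See \cite{LY}, and \cite{CN} for actions that are not pseudo free.

For $k=1$, label the edges of $v\Lambda^1w$ by $0\leq j<\Asf_{v,w}$, and define $\kappa$ and $\varphi$ by $m\Bsf_{v,w}+j=\varphi(m,j)\Asf_{v,w}+\kappa_m(j)$. This gives $\G_{\Asf,\Bsf}$, and our matrices are $\Asf$ and $\Bsf$. In any rank, the \emph{trivial action} has $\kappa_m=\mathrm{id}$ and $\varphi(m,\lambda)=0$ for $\lambda\notin\Lambda^0$. It gives the path groupoid $\G_\Lambda$ of \cite{KP}, with $\Bsf_i=0$.

Let $\theta^a$ replace an element of $\F$ by the sum of its refinements along the paths of degree $a$. A composable string is refined along $\nu$ by refining its last entry along $\nu$, and the other entries so that they remain composable. This defines actions $\theta$ of $\NN^k$ on the complex $C_\bullet(\F)$ and on the algebra $C^*(\F)$.

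The degree cocycle is $\rho[\lambda,m,\mu;x]=d(\lambda)-d(\mu)$. Let $\tG=\G\times_\rho\ZZ^k$ be the skew product, in which $(g,n)$ has range $(r(g),n)$ and source $(s(g),n+\rho(g))$. The group $\ZZ^k$ acts on $\tG$ by translation. Put $D=C^*_r(\tG)$ and
$$Z_n(\lambda,m,\mu)=Z(\lambda,m,\mu)\times\{n-d(\lambda)\}\subseteq\tG\,.$$
For fixed $n$ these bisections multiply as the elements of $\F$ do, and those of distinct units of $\F$ are disjoint. Each is the disjoint union of the sets $Z_{n+a}$ of its refinements of degree $a$. For a composable string $\sigma$ in $\F$, we write $Z_n(\sigma)$ for the set of composable strings in the product of the corresponding bisections.

\begin{lemma}\label{limit}
The maps $\sigma\mapsto\Ind_{Z_n(\sigma)}$ induce $\ZZ^k$-equivariant isomorphisms
$$C_\bullet(\F)[\theta^{-1}]\cong C_\bullet(\tG)\qquad\text{and}\qquad C^*(\F)[\theta^{-1}]\cong D\,.$$
\end{lemma}
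\begin{proof}
The sets $Z_n(\sigma)$ form a basis of $\tG^{(j)}$, and a compact open subset of one of them is a finite disjoint union of refinements. By inclusion and exclusion, the first map is onto.

Suppose that $\sum b_\sigma\Ind_{Z_n(\sigma)}=0$. We may assume that all the strings $\sigma$ have the same source $\mu$. Fix $x=\mu y$, and group the strings according to the point of $Z_n(\sigma)$ that lies over $x$. In each group the coefficients add up to zero, and the strings have the same refinement along a sufficiently long initial segment of $y$. By compactness of $Z(\mu)$, some $\theta^a$ kills $\sum b_\sigma\sigma$. This proves injectivity, and it works equally for complex coefficients.

Let $\pi_n:C^*(\F)\to D$ be the map at level $n$. The union of the images is dense. To prove that the second map is injective, we show that $\ker\pi_n$ lies in the closure of $\bigcup_a\ker\theta^a$. Put $u_v=(v,1,v)$. The algebra $C^*(\F)$ is the direct sum over $v\in\Lambda^0$ of the tensor products of $C^*(u_v)\cong C(\TT)$ with the compact operators on $\ell^2(\Lambda v)$. So it is enough to treat an element $f(u_v)\in\ker\pi_n$.

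If for some $x\in Z(v)$ the arrows $[v,m,v;x]$, $m\in\ZZ$, are distinct, then the regular representation of $\pi_n(u_v)$ contains the bilateral shift, and $f=0$. Otherwise every $x\in Z(v)$ has an initial segment $\nu$ with $\kappa_m(\nu)=\nu$ and $\varphi(m,\nu)=0$ for some $m>0$. This property passes to multiples of $m$ and to extensions of $\nu$. By compactness, some $\theta^a(u_v)$ has finite order. Then $\theta^a(f(u_v))=\theta^a(P(u_v))$ for a polynomial $P$. Hence $\pi_n(P(u_v))=0$, and by the previous paragraph a further refinement kills $f(u_v)$.
\end{proof}

The groupoid $\F$ is equivalent to a disjoint union of copies of $\ZZ$, one for each vertex. So $H_0(\F)\cong H_1(\F)\cong\ZZ\Lambda^0$ through the maps
$$\lambda\mapsto\delta_{s(\lambda)}\qquad\text{and}\qquad(\lambda,m,\mu)\mapsto m\delta_{s(\lambda)}\,,$$
and there is no higher homology. Refining $v$ and $u_v$ shows that $\theta^{\ep_i}$ acts by $\Asf_i$ on $H_0$ and by $\Bsf_i$ on $H_1$. In particular $\Asf$ and $\Bsf$ are commuting tuples.

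The triples $(\lambda,0,\mu)$ form a principal subgroupoid $\F^0$, which is stable under refinement. It has the same $H_0$ as $\F$, and no higher homology.

\begin{theorem}\label{homology}
For every $n\geq0$ we have $H_n(\G)\cong H_n(\Asf)\oplus H_{n-1}(\Bsf)$.
\end{theorem}
\begin{proof}
Each $C_j(\tG)\cong C_j(\G)\otimes\ZZ[\ZZ^k]$ is an induced module, and the complex of coinvariants is $C_\bullet(\G)$. So $H_n(\G)$ is the hyperhomology $H_n(\ZZ^k;C_\bullet(\tG))$. By Lemma \ref{limit} and the computation above, Lemma \ref{split} applies to the map $C_\bullet(\F^0)[\theta^{-1}]\to C_\bullet(\tG)$.
\end{proof}

We now pass to $K$-theory. Following \cite{XLi}, let $\Pcat$ be the groupoid whose objects are the finite sequences of finite sets of units of $\F$. A morphism from $(U_j)$ to $(U'_i)$ is a matrix $(V_{ij})$ of finite bisections of $\F$ with $U_j=\bigsqcup_is(V_{ij})$ and $U'_i=\bigsqcup_jr(V_{ij})$. Concatenation makes $\Pcat$ permutative, and refinement gives a strict action $\theta$ of $\NN^k$ on it. Define $\Pcat^0$ in the same way from $\F^0$, and put
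$$Y=\KK(\Pcat[\theta^{-1}])\,,\qquad Y^0=\KK(\Pcat^0[\theta^{-1}])\,,\qquad X=Y_h\,.$$

\begin{proposition}\label{spectrum}
The homology of $Y$ is $\ZZ_\Asf$ in degree $0$ and $\ZZ_\Bsf$ in degree $1$, and that of $Y^0$ is $\ZZ_\Asf$ in degree $0$. The spectrum $X$ is connective, and
$$H_n(X)\cong H_n(\G)\qquad\text{and}\qquad KU_i(X)\cong K_i(C^*_r(\G))\,.$$
The edge map $H_0(\Asf)=H_0(X)\to KU_0(X)$ sends the class of $\delta_v$ to $[\Ind_{Z(v)}]$.
\end{proposition}
\begin{proof}
Every object of $\Pcat$ is isomorphic to a sequence of vertices. The morphisms between such sequences are the monomial matrices whose entries are powers of the $u_v$. So (S1) gives
$$\KK(\Pcat)\simeq\bigvee_{v\in\Lambda^0}\Sigma^\infty_+S^1\,,$$
where the circle at $v$ is given by $u_v$. The Hurewicz image of a monomial matrix is the sum of the classes of its entries, because the class of a permutation comes from $\pi_1\Sph$. Hence $\theta^{\ep_i}$ acts on $H_0$ and $H_1$ by $\Asf_i$ and $\Bsf_i$. The case of $\Pcat^0$ is the same, without the circles. Passing to the limit gives the first claim. Now apply Lemma \ref{split} to $H\ZZ\wedge Y^0\to H\ZZ\wedge Y$. We get $H_n(X)\cong H_n(\Asf)\oplus H_{n-1}(\Bsf)$, which is $H_n(\G)$ by Theorem \ref{homology}.

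Taking characteristic functions gives a permutative functor $\Pcat\to\Proj(C^*(\F))$ that commutes with $\theta$. By (S2) it induces a $KU$-linear map $KU\wedge\KK(\Pcat)\to K(C^*(\F))$. The homotopy of the source is free over $\pi_*KU$ on the classes of the $v$ and the $u_v$. These are sent to $[v]$ and $[u_v]$, which form a basis of $K_*(C^*(\F))$. So the map is an equivalence. By Lemma \ref{limit} and the continuity of $K$-theory, the functor $\Pcat[\theta^{-1}]\to\Proj(D)$ induces an equivalence of $\ZZ^k$-spectra $KU\wedge Y\simeq K(D)$. Then (S3) gives
$$KU\wedge X\simeq K(D)_h\simeq K(D\rtimes\ZZ^k)\,.$$
Finally, $\tG\rtimes\ZZ^k$ is the product of $\G$ with the pair groupoid of $\ZZ^k$. So $D\rtimes\ZZ^k$ is the stabilisation of $C^*_r(\G)$, and $[\Ind_{Z_0(v,0,v)}]$ corresponds to $[\Ind_{Z(v)}]$.
\end{proof}

\begin{theorem}\label{positive}
Let $\G$ be a Katsura-Exel-Pardo groupoid of rank $k$. If $1/p\in R$ for every prime $p$ with $2p-2\leq k$, then (HK) holds over $R$ for $\G$. If $\G=\G_\Lambda$, it is enough that $1/p\in R$ for every prime with $2p-1\leq k$.
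\end{theorem}
\begin{proof}
By Theorem \ref{homology}, the homology vanishes above degree $k+1$, and $H_{k+1}(\G)\cong H_k(\Bsf)$ is free. Apply Lemma \ref{small} to $X$ with $m=k+1$. For the trivial action $H_*(\Bsf)=0$, and we may take $m=\max\{k,2\}$.
\end{proof}

\section{Counterexamples.}

Fix a prime $p$, and put $\zeta=e^{2\pi i/p}$. We first find groupoids with an automorphism of order $p$ that moves a $K_0$-class by the class of the unit. We then multiply $p-1$ of them, and add one more colour that sums the powers of the automorphism.

A \emph{labelling} of a self-similar action is a functor $c:\Lambda\to\ZZ/p$, together with an element $c_0\in\ZZ/p$, such that
\begin{equation}\label{label}
c_0m+c(\lambda)=c(\kappa_m(\lambda))+c_0\varphi(m,\lambda)\,.
\end{equation}
It defines a cocycle $c[\lambda,m,\mu;x]=c(\lambda)+c_0m-c(\mu)$ on the groupoid. Multiplication by $\zeta^c$ is then an automorphism $\gamma$ of the reduced $C^*$-algebra. We write $s_\lambda$ for the characteristic function of $Z(\lambda,0,s(\lambda))$, and $q_v=s_v$. We use two labelled actions.

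The \emph{odometer block} is the Katsura action with $\Asf=(p+1)$ and $\Bsf=(1)$. Its edges are $0,\ldots,p$, and we put $c(j)=j$ and $c_0=1$. Its groupoid is Hausdorff, minimal and effective \cite[Section 18]{EP}.

The \emph{square block} is a $2$-graph with vertices $1$ and $2$, with the trivial action and $c_0=0$. Its edges of the first colour are a loop $a_v$ at each vertex, and edges $e^j_{vw}$ with range $v$ and source $w$, for all $v,w\in\{1,2\}$ and $j\in\ZZ/p$. Its edges of the second colour are $b_v$ and $f^j_{vw}$, arranged in the same way. We put $c(a_1)=1$ and $c(f^j_{vw})=j$, and we give all other edges the label $0$. The factorisation rules are
\begin{align*}
a_vb_v&=b_va_v\,,& e^i_{vw}b_w&=b_ve^i_{vw}\,,\\
a_vf^j_{vw}&=f_{vw}^{\,j+c(a_v)-c(a_w)}a_w\,,& e^i_{uv}f^j_{vw}&=f^j_{uv}e^i_{vw}\,.
\end{align*}
They are bijective and preserve the total label. Both matrices $\Asf_i$ are equal to $\left(\begin{smallmatrix}p+1&p\\p&p+1\end{smallmatrix}\right)$.

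The groupoid of the square block is Hausdorff and minimal. To see that it is effective, take a sequence of vertices $w_0,w_1,\ldots$ that is not eventually periodic, with $w_0$ arbitrary. There is an infinite path whose vertex at $n\in\NN^2$ is $w_{n_1}$, using only the loops $b_v$ in the second colour. There is another whose vertex at $n$ is $w_{n_2}$, using only the loops $a_v$ in the first colour. So two different shifts never agree on all of $Z(w_0)$. Hence $Z(\lambda,0,\mu)$ consists of isotropy only if $d(\lambda)=d(\mu)$, and then $\lambda=\mu$.

\begin{lemma}\label{block}
Let $\mathcal O$ be the $C^*$-algebra of either block. Then $p[1]=0$ in $K_0(\mathcal O)$, and there is $x\in K_0(\mathcal O)$ with $\gamma_*(x)=x+[1]$.
\end{lemma}
\begin{proof}
The Cuntz-Krieger relation at a vertex $v$ gives $[q_v]=[q_v]+p[1]$, which is the first claim. For the second, consider the mapping torus
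$$M=\{F\in C(\TT,\mathcal O):F(\zeta z)=\gamma(F(z))\}\,,$$
and its central unitary $W=z^p$. Restricting to the arc from $1$ to $\zeta$ exhibits $M$ as an extension of $\mathcal O$ by its suspension. This gives an exact sequence
$$K_0(\mathcal O)\xrightarrow{\ \gamma_*-1\ }K_0(\mathcal O)\longrightarrow K_1(M)\,,$$
in which $[1]$ is sent to $\pm[W]$. So we must prove that $[W]=0$. We use repeatedly that a monomial matrix of unitaries has as its $K_1$-class the sum of the classes of its entries.

For the odometer block, let $u$ be the unitary of $Z(v,1,v)$, and put $U=zu$ and $S_j=z^js_j$ for $0\leq j\leq p$. The $S_j$ form a Cuntz family in $M$. We have $US_j=S_{j+1}$ for $j<p$, and $US_p=S_0UW$. Thus
$$U=\sum_{j<p}S_{j+1}S_j^*+S_0UWS_p^*\,,$$
and $[U]=[U]+[W]$.

For the square block, represent the labels by $0,\ldots,p-1$, and put $S_e=z^{c(e)}s_e\in M$ for each edge $e$. In each colour these satisfy the Cuntz-Krieger relations. They satisfy the factorisation rules with exactly two exceptions:
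\begin{equation}\label{defect}
S_{a_1}S_{f^{p-1}_{12}}=W\,S_{f^0_{12}}S_{a_2}\qquad\text{and}\qquad S_{a_2}S_{f^0_{21}}=W^{-1}S_{f^{p-1}_{21}}S_{a_1}\,.
\end{equation}
Let $e\mapsto\bar e$ be the bijection from the first colour to the second given by $a_v\mapsto b_v$ and $e^j_{vw}\mapsto f^j_{vw}$. Define unitaries of $q_vMq_v$ by
$$V_v=\sum_{e\in v\Lambda^{\ep_1}}S_eS_{\bar e}^*\qquad\text{and}\qquad T_v=\sum_{e\in v\Lambda^{\ep_1}}\ \sum_{e'\in s(e)\Lambda^{\ep_1}}S_eS_{\bar{e'}}\,(S_{\bar e}S_{e'})^*\,.$$
Summing first over $e'$ gives $T_v=V_v\sum_eS_{\bar e}V_{s(e)}^*S_{\bar e}^*$. Hence
$$[T_v]=[V_v]-\sum_{e\in v\Lambda^{\ep_1}}[V_{s(e)}]=-p\,([V_1]+[V_2])\,,$$
which does not depend on $v$. On the other hand, rewrite each $S_eS_{\bar{e'}}$ with the second colour first. This expresses $T_v$ as a monomial matrix with respect to the partial isometries $S_{\bar e}S_{e'}$. By \eqref{defect} it has just one entry that is not a vertex projection, namely $Wq_2$ for $v=1$ and $W^{-1}q_1$ for $v=2$. Therefore $[Wq_2]=-[Wq_1]$, that is, $[W]=0$.
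\end{proof}

Let $E$ be the graph with one vertex and $p+1$ loops, named $h_*$ and $h_j$ for $j\in\ZZ/p$. Let $\Lambda$ be the Cartesian product of $p-1$ blocks and of $t\geq0$ copies of $E$ with zero labels. The first block may be of either kind, and the others are square blocks. The group $\ZZ$ acts through the first factor: $\kappa_m$ changes only the first coordinate, and $\varphi$ depends only on it. We label a path by the sum of the labels of its coordinates, and we take $c_0$ from the first block.

The groupoid $\KG$ of this action is the product of the groupoids of the factors. So it is Hausdorff, minimal and effective, and $\gamma$ is the tensor product of their automorphisms.

\begin{lemma}\label{norm}
There is $x\in K_0(C^*_r(\KG))$ with $\sum_{l=0}^{p-1}\gamma_*^l(x)=px-[1]$.
\end{lemma}
\begin{proof}
Let $x$ be the exterior product of the classes $x_1,\ldots,x_{p-1}$ given by Lemma \ref{block}, and of the units of the remaining factors. Since $\gamma_*^l(x_i)=x_i+l[1]$, we can expand
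$$\gamma_*^l(x)=x+\sum_{j=1}^{p-1}l^jy_j\,,$$
where the $y_j$ do not depend on $l$, $py_j=0$, and $y_{p-1}=[1]$. Modulo $p$, the sum $\sum_ll^j$ is $0$ for $1\leq j<p-1$, and it is $-1$ for $j=p-1$.
\end{proof}

Let $\ZZ/p$ act on $E$ by $l\cdot h_j=h_{j+l}$ and $l\cdot h_*=h_*$. It then acts letter by letter on the set $E^*$ of finite paths, and on $\G_E$. We make $\Sigma=E^*\times\Lambda$ into a higher-rank graph with a self-similar action by
\begin{align*}
(\alpha,\lambda)(\beta,\mu)&=(\alpha\,(c(\lambda)\cdot\beta),\lambda\mu)\,,& d(\alpha,\lambda)&=(d(\lambda),|\alpha|)\,,\\
\kappa_m(\alpha,\lambda)&=(c_0m\cdot\alpha,\kappa_m(\lambda))\,,&\varphi(m,(\alpha,\lambda))&=\varphi(m,\lambda)\,.
\end{align*}
The rule for $\kappa_m$ of a product follows from \eqref{label}, and the other axioms are immediate. Let $\G$ be the resulting groupoid. If the first block is the odometer, its rank is $k=2p-2+t$. If the first block is a square block, its rank is $k=2p-1+t$. In that case $\kappa$ is trivial and $\varphi$ vanishes on paths of degree at least $\ep_1$, so $\G=\G_\Sigma$.

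The groupoid $\G$ is the semidirect product $\G_E\rtimes_c\KG$. This is the space $\G_E\times\KG$ with the product $(h,g)(h',g')=(h\,(c(g)\cdot h'),gg')$. Indeed, the correspondence
$$Z((\alpha,\lambda),m,(\beta,\mu))\longleftrightarrow Z(\alpha,0,j\cdot\beta)\times Z(\lambda,m,\mu)\,,\qquad j=c(\lambda)+c_0m-c(\mu)\,,$$
is a bijection between the basic triples, and it respects products and refinements. It follows that $\G$ is Hausdorff and minimal, with a Cantor unit space. An open set of isotropy of $\G$ projects to an open set of isotropy of $\KG$, so it lies in $\G_E\times\KG^{(0)}$. As $\G_E$ is effective, so is $\G$.

\begin{theorem}\label{negative}
If $1/p\notin R$, then (HK) does not hold over $R$ for this groupoid $\G$.
\end{theorem}
\begin{proof}
The matrices of the last colour are $\Asf_k=\Bsf_k=(p+1)\Ide$. By Theorem \ref{homology}, the group $H_*(\G)$ is finite and is annihilated by $p$. Every $\Asf_i$ is congruent to $\Ide$ modulo $p$. So $H_0(\G)\cong(\ZZ/p)^{\Sigma^0}$, and the class of $\sum_v\delta_v$ is not zero.

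Next we show that $[1]$ is divisible by $p$ in $K_0(C^*_r(\G))$. The open subgroupoid $E^\infty\times\KG$ of $\G$ comes from an action of $\KG$ on a compact space. Pulling functions back from $\KG$ therefore gives a unital homomorphism $\iota:C^*_r(\KG)\to C^*_r(\G)$. The edges $h$ of $E$ give a Cuntz family $t_h$ in $C^*_r(\G)$, and $\iota(f)t_h=t_{j\cdot h}\iota(f)$ when $f$ is supported in $c^{-1}(j)$. Put
$$t'_l=p^{-1/2}\sum_{j\in\ZZ/p}\zeta^{-jl}t_{h_j}\,.$$
Then $t_{h_*},t'_0,\ldots,t'_{p-1}$ is again a Cuntz family, and $\iota(f)t'_l=t'_l\,\iota(\gamma^l(f))$ for all $f$. Hence
$$\iota(f)=t_{h_*}\iota(f)t_{h_*}^*+\sum_{l=0}^{p-1}t'_l\,\iota(\gamma^l(f))\,(t'_l)^*\,.$$
On $K_0$ this says that $\iota_*\circ\sum_l\gamma_*^l=0$. By Lemma \ref{norm},
\begin{equation}\label{divisible}
[1]=p\,\iota_*(x)\,.
\end{equation}

By Proposition \ref{spectrum} and the Atiyah-Hirzebruch spectral sequence, the $K$-groups are finite $p$-groups. So tensoring with $R$ changes neither them nor the homology. Suppose that (HK) holds over $R$. Then $pK_0=0$, and $[1]=0$ by \eqref{divisible}. Also $K_*$ and $H_*$ have the same order, so the spectral sequence degenerates and the edge map $H_0\to K_0$ is injective. It sends $\sum_v\delta_v$ to $[1]$, so $[1]\neq0$. This is a contradiction.
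\end{proof}

Theorems \ref{homology}, \ref{positive} and \ref{negative} together prove the Main Theorem.

\begin{example}\label{smallest}
Take $p=2$, $t=0$ and the odometer block. Then $\Sigma$ is a $2$-graph with one vertex and three edges of each colour, with $\Asf=(3,3)$ and $\Bsf=(1,3)$. The $C^*$-algebra is generated by a unitary $u$ and two Cuntz families $s_0,s_1,s_2$ and $t_0,t_1,t_*$. The isometry $t_*$ commutes with $u$ and with the $s_i$, and for $j\in\ZZ/2$ we have
$$us_0=s_1\,,\quad us_1=s_2\,,\quad us_2=s_0u\,,\quad ut_j=t_{j+1}u\,,\quad s_it_j=t_{i+j}s_i\,.$$
Theorem \ref{homology} gives
$$H_0\cong\ZZ/2\,,\qquad H_1\cong(\ZZ/2)^2\,,\qquad H_2\cong\ZZ/2\,,\qquad H_n=0\text{ for }n\geq3\,.$$
The spectral sequence has no room for differentials. So $K_0$ has order $4$ and $[1]\neq0$, and \eqref{divisible} shows that $K_0\cong\ZZ/4$. With the square block in place of the odometer, we obtain a $3$-graph with two vertices for which (HK) fails.
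\end{example}

\begin{remark}
Matui \cite{Mat26} singles out the injectivity of the canonical map $H_0\to K_0$ as part of a weaker form of (HK). This also fails in the same ranks. In the definition of $\Sigma$, replace $E$ by the graph with matrix $\left(\begin{smallmatrix}2&1\\p&p+1\end{smallmatrix}\right)$. Let $\ZZ/p$ permute cyclically $p$ of the loops at the second vertex, and fix all other edges. Let $\iota_1$ and $\iota_2$ be the compressions of $\iota$ by the two vertex projections of this graph. The argument above gives
$$\iota_{1*}+\iota_{2*}=0\qquad\text{and}\qquad p\,\iota_{1*}+\iota_{2*}\circ\sum_l\gamma^l_*=0\,.$$
By Lemma \ref{norm}, the projection $\iota_2(1)$ has class zero in $K_0$. Its class $\delta_2\otimes\sum_v\delta_v$ in
$$H_0\otimes\ZZ/p\cong\big((\ZZ/p)^2/\langle\delta_1+\delta_2\rangle\big)\otimes\ZZ\Lambda^0$$
is not zero. In particular, Evans' spectral sequence has a non-zero differential for a $3$-graph with four vertices.
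\end{remark}

\section{Final remarks}

We finish with the two families that satisfy the integral conjecture in every rank. Let $k\geq2$, let $\Lambda$ be a $k$-graph with one vertex and $n_i$ edges of colour $i$, and put
$$g=\gcd(n_1-1,\ldots,n_k-1)\,.$$
If $g=0$, then $\G_\Lambda=\ZZ^k$, which satisfies (HK). So we assume that $g\geq1$. We write $\mathcal O_n$ for the Cuntz algebra, with $\mathcal O_1=C(\TT)$.

\begin{theorem}\label{onevertex}
For any factorisation rules, there is an isomorphism
$$K_*(C^*(\Lambda))\cong K_*(\mathcal O_{n_1}\otimes\cdots\otimes\mathcal O_{n_k})$$
that preserves the class of the unit. Both $K$-groups are isomorphic to $(\ZZ/g)^{2^{k-2}}$, and (HK) holds over $\ZZ$ for $\G_\Lambda$.
\end{theorem}
\begin{proof}
For the trivial action, the homology of $Y$ is the ring $\ZZ_\Asf=\ZZ[1/(n_1\cdots n_k)]$ in degree $0$, and $\ep_i$ acts by $1/n_i$. The same is true for the Cartesian product of $k$ one-vertex graphs with $n_1,\ldots,n_k$ loops, whose $C^*$-algebra is $\bigotimes_i\mathcal O_{n_i}$. Apply Lemma \ref{line}, take homotopy colimits, and use Proposition \ref{spectrum}. This gives the isomorphism. The K\"unneth theorem computes the groups, and shows that $[1]$ has order $g$.

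A change of basis of $\ZZ^k$ turns the Koszul complex into that of $(g,0,\ldots,0)$. Hence $H_n(\Asf)\cong(\ZZ/g)^{\binom{k-1}{n}}$, and (HK) follows from Theorem \ref{homology}.
\end{proof}

If moreover all $n_i\geq2$ and $C^*(\Lambda)$ is simple and purely infinite, then the Kirchberg-Phillips theorem gives $C^*(\Lambda)\cong\bigotimes_i\mathcal O_{n_i}$.

Now let $n_1,\ldots,n_k\geq2$, and write $n^a=n_1^{a_1}\cdots n_k^{a_k}$. Let $\mathcal M$ be the monoid $\ZZ\times\NN^k$ with the product $(j,a)(j',a')=(j+n^aj',a+a')$, and identify $m\in\ZZ$ with $(m,0)$. The submonoid $\Lambda=\{(j,a):0\leq j<n^a\}$ is a one-vertex $k$-graph. Every element of $\mathcal M$ is uniquely of the form $\lambda m$, with $\lambda\in\Lambda$ and $m\in\ZZ$. So the equation $m\lambda=\kappa_m(\lambda)\varphi(m,\lambda)$ defines a self-similar action, with $\Asf_i=n_i$ and $\Bsf_i=1$. This is the \emph{product of odometers} of \cite{HLi}. The $n_i$ are not assumed to be coprime.

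\begin{theorem}\label{odometers}
The groupoid $\G$ of a product of odometers satisfies (HK) over $\ZZ$, and
$$K_i(C^*_r(\G))\cong\ZZ^{2^{k-1}}\oplus(\ZZ/g)^{2^{k-2}}\qquad\text{for }i=0,1\,.$$
The class of the unit has order $g$.
\end{theorem}
\begin{proof}
The spectrum $Y^0$ depends only on $\Lambda$, and for the trivial action $Y^0\to Y$ is an equivalence. So Theorem \ref{onevertex} gives $KU_i(Y^0_h)\cong(\ZZ/g)^{2^{k-2}}$, where the unit has order $g$.

For the odometer action, let $Y^1$ be the cofibre of $Y^0\to Y$. Its homology is $\ZZ$ in degree $1$, with the trivial action of $\ZZ^k$. By Lemma \ref{line}, applied to $\Sigma^{-1}Y^1$, we have $KU_i(Y^1_h)\cong KU_{i-1}(\TT^k)\cong\ZZ^{2^{k-1}}$. So the formula for the $K$-groups will follow from the long exact sequence, once we know that $KU_*(Y^0_h)\to KU_*(Y_h)$ is injective.

The assignment $(\lambda,m,\mu)\mapsto[\lambda m,\mu]$ identifies $\F$ with the quotient of $\mathcal M\times\mathcal M$ by the diagonal right action of $\ZZ$. The refinements of degree $a$ of $[\alpha,\beta]$ are the $[\alpha\nu,\beta\nu]$, where $\nu$ runs through the cosets of degree $a$ in $\mathcal M/\ZZ$. Since $g$ is coprime to every $n_i$, the endomorphism $(j,a)\mapsto(gj,a)$ of $\mathcal M$ permutes these cosets. It therefore induces an endomorphism of $\F$ that is bijective on units and commutes with refinement. This gives an equivariant map $\phi:Y\to Y$, which is the identity on $H_0$ and multiplication by $g$ on $H_1$.

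Let $Y'$ be the mapping telescope of $\phi$, and let $Q$ be the cofibre of the composite $Y^0\to Y\to Y'$. The only homology of $Q$ is $\ZZ[1/g]$ in degree $1$, so $g$ acts invertibly on $Q$ and on $KU_*(Q_h)$. The kernel of $KU_*(Y^0_h)\to KU_*(Y'_h)$ is a quotient of $KU_{*+1}(Q_h)$, so it is $g$-divisible. It is also annihilated by $g$, so it is zero. This proves the required injectivity.

Finally, Theorem \ref{homology} gives $H_n(\G)\cong(\ZZ/g)^{\binom{k-1}{n}}\oplus\ZZ^{\binom{k}{n-1}}$. Summing over even and over odd $n$ gives (HK).
\end{proof}

By Example \ref{smallest}, Theorem \ref{onevertex} does not extend to $k$-graphs with two vertices, and Theorem \ref{odometers} does not extend to all self-similar actions on one-vertex $k$-graphs.

\end{document}
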